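\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\f{\varphi}
\def\e{\varepsilon}
\def\Kbar{{\overline{K}}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gon}{gon}

\title{On Preimages and Cancellation for Several Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\dots,f_r$ be surjective endomorphisms of a projective variety $X$ over a number field, and let $Y\subset X$ be invariant under all of them. We ask whether the points of bounded degree in the backward orbit of $Y$ lie in finitely many preimages of $Y$. For $r=1$ this is the Preimages Question of Matsuzawa, Meng, Shibata, and Zhang. We give an affirmative answer for $X=X_0\times(\P^1)^n$ when the maps act on $X_0$ by a common \'etale map and on the other factors by arbitrary rational functions of degree at least two. In particular, dynamical cancellation holds for every finite set of such rational functions. The main tool is a lower bound of optimal order for the genus of the components of the curves $F(x)=F(y)$. We also show that cancellation fails for two maps on $\P^2$.
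\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $f\colon X\to X$ be a surjective endomorphism of a projective variety over a number field $K$, and let $Y\subset X$ be a closed subscheme with $f(Y)\subset Y$. The new components in the chain
\[
Y\subseteq f^{-1}(Y)\subseteq f^{-2}(Y)\subseteq\cdots
\]
tend to be ramified covers of growing degree. Faltings' theorem and the conjectures of Bombieri and Lang therefore suggest that they soon stop contributing new rational points. Matsuzawa, Meng, Shibata, and Zhang asked the following in \cite[Question 8.4 (1)]{mmsz}.

\begin{quest}[Preimages Question]\label{PIQ}
Let $D\geq1$. Is there an integer $s_0$ such that every $x\in X(\Kbar)$ of degree at most $D$ over $K$ whose orbit meets $Y$ satisfies $f^{s_0}(x)\in Y$?
\end{quest}

Bell, Matsuzawa, and Satriano \cite[Theorem 1.2]{bms} proved this for \'etale $f$ when $D=1$, and for all $D$ when $f|_Y$ is also flat. Matsuzawa and Sano \cite{ms} removed the flatness hypothesis and treated the $K$-points of $\P^1\times\P^1$. Zhong \cite{zh2} then treated the $K$-points of $(\P^1)^n$. These proofs all rely on the $p$-adic dynamics of a single map.

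The question makes equally good sense for several maps $f_1,\dots,f_r$. We call a composition $f_{i_1}\circ\cdots\circ f_{i_s}$ with $s\geq0$ a \emph{word} of length $s$. Our first main result extends the theorems above to this setting.

\begin{thm}\label{thm:main}
Let $X_0$ be a projective variety and $u\colon X_0\to X_0$ an \'etale morphism, both defined over a number field $K$. Let $X=X_0\times(\P^1)^n$, and for $1\leq i\leq r$ let
\[
f_i(x_0,x_1,\dots,x_n)=\bigl(u(x_0),\f_{i1}(x_{\sigma_i(1)}),\dots,\f_{in}(x_{\sigma_i(n)})\bigr),
\]
where $\sigma_i$ is a permutation and each $\f_{ij}\in K(x)$ has degree at least two. Let $Y\subset X$ be closed, with $f_i(Y)\subset Y$ for all $i$. Then for each $D\geq1$ there is an integer $s_0$ with the following property: if a point of degree at most $D$ is sent into $Y$ by some word, then it is sent into $Y$ by a word of length at most $s_0$.

In particular, Question \ref{PIQ} has an affirmative answer for every surjective endomorphism of $X_0\times(\P^1)^n$ when $X_0$ is smooth of nonnegative Kodaira dimension.
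\end{thm}

The case $n=0$ is the \'etale theorem of \cite{bms,ms}, which we use to handle the factor $X_0$. When $X_0$ is a point, our proof uses neither $p$-adic uniformization nor the classification of invariant subvarieties of $(\P^1)^n$ on which \cite{zh2} depends.

When $Y$ is the diagonal of $\P^1\times\P^1$, the theorem becomes a cancellation statement. We prove this case first.

\begin{thm}\label{thm:cancel}
Let $\f_1,\dots,\f_r$ be rational functions of degree at least two over a number field $K$, and let $D\geq1$. There is an integer $s_0$ with the following property: if $x,y\in\P^1(\Kbar)$ have degree at most $D$ and $F(x)=F(y)$ for some word $F$ in the $\f_i$, then $G(x)=G(y)$ for some word $G$ of length at most $s_0$. In particular, all such pairs $(x,y)$ lie in a proper closed subset of $\P^1\times\P^1$.
\end{thm}

For $K$-points, this was proved for one rational function in \cite[Theorem 1.3]{bms} and for several polynomials in \cite[Theorem 1.5]{bms}. Cancellation for generic tuples of rational functions appears in work of Hindes \cite{hi} and of Bell, Hindes, and Zhong \cite{bhz}. As observed in \cite{bms}, one cannot always take $G$ to be the composition of the first few maps applied in $F$. For polynomials, Zhong \cite{zh1} determined when this is possible outside a finite set of pairs.

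The argument for polynomials in \cite{bms} uses total ramification at infinity to control the components of low genus of the curve
\[
\Delta_F=\{(x,y)\in\P^1\times\P^1\mid F(x)=F(y)\}.
\]
A general rational function has no such point. We replace that argument by the following estimate.

\begin{thm}\label{thm:genus}
Let $\Phi\subset\C(x)$ be a finite set of rational functions of degree at least two. There is a constant $c>0$ such that, for every word $F$ in $\Phi$ and every irreducible component $C$ of $\Delta_F$ of bidegree $(a,a)$, the genus and the gonality of $C$ satisfy
\[
g_C+1\geq c\,a^2\qquad\text{and}\qquad \gon(C)\geq c\,a.
\]
\end{thm}

Both orders of growth are optimal, since $g_C\leq(a-1)^2$ and $\gon(C)\leq a$. No exception is needed for power, Chebyshev, or Latt\`es maps.

It is known that a fiber product of small genus forces nearly uniform ramification. Pakovich \cite{pa1,pa2} developed this principle for fiber products in which one map has much larger degree than the other. Neftin and Zieve \cite{nz} use it for irreducible fiber products under the name of almost Galois ramification. In our situation the two degrees are equal and the fiber product may have many components. We deal with this by an isoperimetric inequality in the Galois group, proved by the method of Coulhon and Saloff-Coste \cite{cs}.

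It is natural to hope that Theorem \ref{thm:cancel} holds on every projective space. It does not: in Proposition \ref{prop:P2} we show that it fails for two maps on $\P^2$, although by Theorem \ref{thm:main} it holds on $(\P^1)^n$ for every $n$. We do not settle Question \ref{PIQ}, or the Cancellation Conjecture \cite[Conjecture 1.4]{bms}, for a single map on an arbitrary variety.

\vspace{1em}
The paper is organized as follows. Theorem \ref{thm:genus} is proved in Section \ref{sec:genus}, Theorem \ref{thm:cancel} in Section \ref{sec:cancel}, and Theorem \ref{thm:main} in Section \ref{sec:PIQ}. Section \ref{sec:counter} contains the counter-examples.

\section{Genus estimates}\label{sec:genus}

In this section we prove Theorem \ref{thm:genus}.

\vskip 2mm
\noindent{\bf Notation.} The following conventions hold throughout the paper.
\begin{itemize}
\item Varieties are geometrically integral. Closed subsets and irreducible components are taken over $\Kbar$, which we embed in $\C$. The degree of a point is its degree over $K$.
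\item The genus and gonality of a curve are those of its smooth projective model over $\C$.
\item A function field $W$ is the function field of a smooth projective complex curve. We write $g_W$ for the genus of this curve and call its points the points of $W$.
\item On a finite group, $\mu$ denotes counting measure normalized to have total mass one. We write $\triangle$ for symmetric difference.
\end{itemize}

\subsection{Orbifolds and almost invariant sets}

We use the following classical facts. An orbifold is a compact Riemann surface of genus $g$ with finitely many points carrying marks $\nu_i\geq2$.

\begin{fact}[cf.\ {\cite[Appendix E]{mil}}]\label{fact:orb}\
\begin{enumerate}
\item If $2g-2+\sum(1-1/\nu_i)<1/42$, then one of the following holds:
\begin{enumerate}
\item $g=0$, and there are at most two marks or the marks are $(2,2,k)$;
\item $g=0$, and the marks are $(2,3,3)$, $(2,3,4)$, or $(2,3,5)$;
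\item the orbifold is \emph{Euclidean}: either $g=1$ and there are no marks, or $g=0$ and the marks are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, or $(2,3,6)$.
\end{enumerate}
\item The Euclidean orbifolds are the quotients $\C/\Lambda$, where $\Lambda$ is a discrete cocompact group of maps $z\mapsto\lambda z+\beta$. The orbifold determines the quotient map up to an affine change of the variable $z$. The translations in $\Lambda$ form a lattice of index at most $6$ in $\Lambda$.
\item The connected finite covers of $\C/\Lambda$ that are unramified away from the marked points, and whose ramification indices divide the marks, are the quotients $\C/\Lambda'$ with $\Lambda'\subset\Lambda$ of finite index.
\end{enumerate}
\end{fact}

The next lemma says that a set which is almost invariant under two generating subgroups is almost empty or almost everything.

\begin{lem}\label{lem:group}
Let $\Gamma$ be a finite group generated by subgroups $U$ and $V$. Let $S\subset\Gamma$, and suppose that $\mu(S\triangle S\gamma)\leq\rho$ for all $\gamma\in U\cup V$. If $\mu(UV)\geq24\rho$, then $\mu(S)\leq4\rho$ or $\mu(S)\geq1-4\rho$.
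\end{lem}

\begin{proof}
Passing to the complement, we may assume that $s=\mu(S)$ satisfies $0<s\leq1/2$. The set $A=UV\cup VU$ is symmetric, contains $1$, and generates $\Gamma$. By the triangle inequality, $\mu(S\triangle S\gamma)\leq2k\rho$ for $\gamma\in A^k$.

If $A^{3i+1}\neq\Gamma$, there are elements $\gamma_0,\dots,\gamma_i$ whose word lengths with respect to $A$ are $0,3,\dots,3i$. The sets $\gamma_lA$ are then disjoint subsets of $A^{3i+1}$. Thus for every $i\geq0$,
\[
\mu(A^{3i+1})\geq\min\{1,(i+1)\mu(A)\}.
\]
Take $i=\lceil 2s/\mu(A)\rceil-1$, so that $\#A^{3i+1}\geq2\#S$. Since $\sum_{\gamma\in\Gamma}\#(S\cap S\gamma)=(\#S)^2$, some $\gamma\in A^{3i+1}$ satisfies $\mu(S\cap S\gamma)\leq s/2$. Therefore
\[
s\leq\mu(S\triangle S\gamma)\leq2(3i+1)\rho\leq2\rho+\frac{12s\rho}{\mu(A)}\leq2\rho+\frac s2,
\]
and so $s\leq4\rho$.
\end{proof}

\subsection{Two towers with a compositum of small genus}

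The following proposition is the heart of the proof. Let $\mathcal M$ be the field of meromorphic functions on $\C$.

\begin{prop}\label{prop:key}
Let $\Omega$ be a function field containing function fields $L\subset L'\subset L''$ and $M\subset M'\subset M''$. Suppose that $E=L\cap M$ is a function field, and that
\begin{enumerate}
\item $[L:E]=[M:E]$;
\item $[L':L]=[M':M]=p$ and $[L'':L]=[M'':M]=q$, with $q\geq72p$;
\item $2g_\Omega-2\leq[\Omega:L'']$;
\item $b:=[LM:L]>1300\,pq$.
\end{enumerate}
Then there are an embedding $L'M'\subset\mathcal M$ and a group $\Lambda$ as in Fact \ref{fact:orb} (2) such that $E=\mathcal M^{\Lambda}$, and such that every field between $E$ and $L'M'$ is the fixed field of a subgroup of finite index in $\Lambda$.
\end{prop}

\begin{proof}
Put $m=[L:E]$. Note that $m\geq b>90000$.\\
\\
\noindent{\bf Step 1.} We express the Riemann--Hurwitz formula in terms of the Galois group $\Gamma$ of the Galois closure of $\Omega/E$. For $E\subset W\subset\Omega$, let $U_W\subset\Gamma$ be the subgroup fixing $W$. For each point $z$ of $E$, choose a generator $\tau_z$ of an inertia group over $z$. For $\gamma\in\Gamma$, let $e_W(z,\gamma)$ be the length of the orbit of $\gamma U_W$ under $\tau_z$.

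These orbits correspond to the points of $W$ over $z$, and their lengths are the ramification indices. Hence
\begin{equation}\label{eq:RH}
\sum_z\int_\Gamma\Bigl(1-\frac1{e_W(z,\gamma)}\Bigr)d\mu(\gamma)=\frac{2g_W-2}{[W:E]}-(2g_E-2).
\end{equation}
The function $e_W(z,\cdot)$ is invariant under right multiplication by $U_W$, and $e_W$ divides $e_\Omega$. Set
\[
\e_W=\min\{e_W,7\},\qquad\delta_W(z)=\mu\{\gamma\mid\e_W(z,\gamma)\neq\e_\Omega(z,\gamma)\}.
\]
Wherever $\e_W\neq\e_\Omega$, we have $e_W\leq6$ and $e_\Omega\geq2e_W$, so $1/e_W-1/e_\Omega\geq1/12$.

Let $W$ be one of $L,M,L'',M''$. By (1)--(3) we have $2g_\Omega-2\leq[\Omega:W]$. Subtracting \eqref{eq:RH} for $W$ from \eqref{eq:RH} for $\Omega$ gives
\begin{equation}\label{eq:delta}
\sum_z\delta_W(z)\leq12\left(\frac{2g_\Omega-2}{[\Omega:E]}-\frac{2g_W-2}{[W:E]}\right)\leq\frac{36}{[W:E]}.
\end{equation}
\\
\noindent{\bf Step 2.} We show that each function $\e_\Omega(z,\cdot)$ is almost constant. Put $\rho(z)=2\delta_L(z)+2\delta_M(z)$, so that $\sum_z\rho(z)\leq144/m$.

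A level set $S$ of $\e_\Omega(z,\cdot)$ differs from the corresponding level set of $\e_L(z,\cdot)$ by a set of measure at most $\delta_L(z)$, and the same holds with $M$ in place of $L$. Thus $\mu(S\triangle S\gamma)\leq\rho(z)$ for $\gamma\in U_L\cup U_M$. The subgroups $U_L$ and $U_M$ generate $\Gamma$ because $L\cap M=E$, and
\[
\mu(U_LU_M)=\frac{[LM:E]}{m^2}=\frac bm\geq24\rho(z).
\]
So Lemma \ref{lem:group} applies to each of the seven level sets. As $28\rho(z)<1$, one of them has measure at least $1-4\rho(z)$. Call the corresponding value $\nu(z)\in\{1,\dots,7\}$, and put $T(z)=\{\gamma\mid\e_\Omega(z,\gamma)\neq\nu(z)\}$. Then
\begin{equation}\label{eq:T}
\sum_z\mu(T(z))\leq\frac{576}m.
\end{equation}
Outside $T(z)$ we have $e_\Omega\geq\nu(z)$. By \eqref{eq:RH} and \eqref{eq:T},
\begin{equation}\label{eq:chi}
2g_E-2+\sum_z\Bigl(1-\frac1{\nu(z)}\Bigr)\leq\frac{2g_\Omega-2}{[\Omega:E]}+\frac{576}m\leq\frac{577}m<\frac1{42}.
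\end{equation}
\\
\noindent{\bf Step 3.} We show that if $\nu(z)\leq6$, then every ramification index of $L'/E$ and of $M'/E$ over $z$ divides $\nu(z)$. By symmetry it suffices to treat $L'$.

Suppose that $e_{L'}(z,\gamma)\nmid\nu(z)$. Since $e_{L'}$ divides $e_\Omega$, the whole coset $A=\gamma U_{L'}$ lies in $T(z)$. It has measure $1/(pm)$. Now consider
\[
T''=\{\gamma'\mid\e_{M''}(z,\gamma')\neq\nu(z)\},
\]
which is a union of cosets of $U_{M''}$. By \eqref{eq:delta} we have $\mu(T(z)\triangle T'')\leq36/(qm)$, and hence $\mu(T'')\leq612/m$. A coset of $U_{M''}$ has at most a fraction $1/[L'M'':M'']$ of its elements in $A$, and
\[
[L'M'':M'']=\frac{[L'M'':M]}q\geq\frac{[LM:M]}q=\frac bq.
\]
It follows that
\[
\frac1{pm}=\mu(A)\leq\mu(T(z)\triangle T'')+\mu(A\cap T'')\leq\frac{36}{qm}+\frac{612\,q}{bm}.
\]
Since $q\geq72p$, this gives $b\leq1224\,pq$, contrary to (4).\\
\\
\noindent{\bf Step 4.} Give each point $z$ of $E$ with $\nu(z)>1$ the mark $\nu(z)$. By \eqref{eq:chi}, Fact \ref{fact:orb} (1) applies. Let $\Gamma'$ be the Galois group of the Galois closure of $L'M'/E$. By Step 3, its inertia groups over $z$ have order dividing $\nu(z)$ whenever $\nu(z)\leq6$.

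In case (a), $\Gamma'$ is cyclic or is generated by two elements of order at most two. So it has a cyclic subgroup $N$ of index at most two. The subgroups $U,V\subset\Gamma'$ fixing $L$ and $M$ have the same order. Hence the orders of $U\cap N$ and $V\cap N$ are equal or differ by a factor of two, and one of these two subgroups of $N$ contains the other. This gives $b=[U:U\cap V]\leq2$. In case (b) we have $b\leq\#\Gamma'\leq60$. Both conclusions contradict (4).

Therefore the orbifold is Euclidean. In particular no mark equals $7$, and the proposition follows from Fact \ref{fact:orb} (2) and (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:genus}}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $d$ be the largest degree of an element of $\Phi$. Write $F=\f_1\circ\cdots\circ\f_N$ with $\f_l\in\Phi$, and put $F_l=\f_1\circ\cdots\circ\f_l$ and $d_l=\deg F_l$. Let $\Omega=\C(x_N,y_N)$ be the function field of $C$, where $x_N,y_N$ are the two coordinates. Define $x_{l-1}=\f_l(x_l)$ and $y_{l-1}=\f_l(y_l)$, so that $x_0=y_0$. Set
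\[
\kappa=\max\{1,(2g_C-2)/a\}.
\]
We will show that $a\leq A\kappa$ for a constant $A\geq1$ depending only on $\Phi$.\\
\\
\noindent{\bf Step 1.} We may assume $d_N\geq1800d^3\kappa$, since $a\leq d_N$. Counting down from $N$, we can then choose indices $0\leq i<j<k\leq N$ with
\[
\kappa\leq\frac{d_N}{d_k}<d\kappa,\qquad72\leq\frac{d_k}{d_j}<72d,\qquad25\leq\frac{d_j}{d_i}<25d.
\]
Let $L,L',L''$ be the fields $\C(x_i),\C(x_j),\C(x_k)$, and let $M,M',M''$ be the fields $\C(y_i),\C(y_j),\C(y_k)$. With $b=[LM:L]$, we have
\[
a=[\Omega:\C(x_N)]\leq[\Omega:\C(x_N,y_i)]\,[\C(x_N,y_i):\C(x_N)]\leq\frac{d_N}{d_i}\,b\leq1800d^3\kappa\,b.
\]
It is therefore enough to bound $b$ in terms of $\Phi$.

Both $L$ and $M$ have degree $d_i$ over $\C(x_0)$, and $[\Omega:L'']=a\,d_N/d_k\geq a\kappa\geq2g_C-2$. So hypotheses (1)--(3) of Proposition \ref{prop:key} hold, with $p<25d$ and $q<1800d^2$. If (4) fails, then $b$ is bounded and we are done. We may thus assume that the conclusion of the proposition holds, and regard $x_i,x_j,y_i,y_j$ as meromorphic functions on $\C$. Each of them is the quotient map by a subgroup of finite index in $\Lambda$.\\
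\\
\noindent{\bf Step 2.} We show that $x_i$ and $y_i$ define the same orbifold structure on $\P^1$. Let $w=\f_{i+1}\circ\cdots\circ\f_j$. Then $x_i=w(x_j)$, $y_i=w(y_j)$, and $25\leq\deg w<25d$. In particular, $w$ belongs to a finite set depending only on $\Phi$.

Let $P\in\P^1$, and let $\nu\leq6$ be the common local degree of $x_i$ at the points over $P$. The local degrees of $w$ over $P$ divide $\nu$, so $w^{-1}(P)$ has at least five points. The map $x_j$ has at most four branch points. At a point of $w^{-1}(P)$ that is not one of them, $w$ has local degree exactly $\nu$. Thus $\nu$ is the largest local degree of $w$ over $P$.

The same holds for $y_i$. So the two orbifolds coincide and are determined by $w$. By Fact \ref{fact:orb} (2), we have $y_i=x_i\circ\sigma$ for some map $\sigma(z)=\lambda z+\beta$. Moreover, the period lattice $\mathcal L$ of $x_i$ is determined by $w$ up to homothety.\\
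\\
\noindent{\bf Step 3.} The elliptic function $t=F_i(x_i)=F_i(y_i)$ is invariant under $\mathcal L$ and under $\sigma$. The group of all affine maps preserving $t$ acts freely on any fiber of $t$ without critical points, and such a fiber consists of finitely many $\mathcal L$-orbits. Hence this group contains $\mathcal L$ with finite index. Its translations form a lattice $\mathcal L^+\supset\mathcal L$, and $\lambda\mathcal L^+=\mathcal L^+$. It follows that $\lambda^{12}=1$, and that $\mathcal L\cap\lambda^{-1}\mathcal L$ has finite index in $\mathcal L$.

Both $x_i$ and $y_i$ are invariant under $\mathcal L\cap\lambda^{-1}\mathcal L$, so
\[
b\leq6\,[\mathcal L:\mathcal L\cap\lambda^{-1}\mathcal L].
\]
The right-hand side depends only on the pair $(w,\lambda)$, which ranges over a finite set. This bounds $b$.\\
\\
\noindent{\bf Step 4.} We have proved $a\leq A\kappa$. So either $a\leq A$ or $a^2\leq A(2g_C-2)$, and in both cases $g_C+1\geq a^2/(2A^2)$.

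Let $s\in\Omega$ be a function of degree $\gon(C)$. For general $\alpha\in\C$, the function $x_N+\alpha y_N$ is nonconstant, has degree at most $2a$, and generates $\Omega$ over $\C(s)$. Riemann's inequality \cite[\S3.11]{st} gives $g_C\leq(\gon(C)-1)(2a-1)$, and so $g_C+1\leq2a\gon(C)$. The theorem follows with $c=1/(4A^2)$.
\end{proof}

\section{Cancellation for several rational maps on $\P^1$}\label{sec:cancel}

We now prove Theorem \ref{thm:cancel} in a more precise form, which is needed in the next section. The passage from curves to points follows \cite[\S5]{bms}. The arithmetic input is the following consequence of Faltings' theorem on subvarieties of abelian varieties.

\begin{fact}[Frey \cite{fr}; see also \cite{ah}]\label{fact:frey}
A curve over a number field with infinitely many points of degree at most $D$ has gonality at most $2D$.
\end{fact}

\begin{prop}\label{prop:strong}
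Let $\Phi\subset K(x)$ be a finite set of rational functions of degree at least two, and let $D\geq1$. There is a finite set $\mathcal Z$ of points and irreducible curves in $\P^1\times\P^1$ with the following property: if $F$ is a word in $\Phi$ and $P\in\Delta_F$ has degree at most $D$, then $P\in Z\subset\Delta_F$ for some $Z\in\mathcal Z$.
\end{prop}

\begin{proof}
Let $h$ be the absolute logarithmic height. Choose $c_0\geq0$ such that $h(\f(x))\geq2h(x)-c_0$ for all $\f\in\Phi$ and $x\in\P^1(\Kbar)$. By induction on the length, every word $F$ satisfies
\begin{equation}\label{eq:height}
h(x)\leq\max\{h(F(x)),c_0\}.
\end{equation}
\\
\noindent{\bf Step 1.} Let $\mathcal C$ be the set of curves that are components of some $\Delta_F$ and contain infinitely many points of degree at most $D$. We claim that $\mathcal C$ is finite.

Let $C\in\mathcal C$ have bidegree $(a,a)$. By Fact \ref{fact:frey} and Theorem \ref{thm:genus}, we have $a\leq2D/c$. Some point of degree at most $D$ on $C$ lies on no other Galois conjugate of $C$, so $C$ is defined over an extension of $K$ of degree at most $D$.

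There are infinitely many points $(x,y)\in C\cap\A^2$ at which $F(x)=F(y)$ is a root of unity. By \eqref{eq:height}, they satisfy $h(x),h(y)\leq c_0$. Choose $2a^2+1$ of them. By B\'ezout's theorem, the equation of $C$ is the only form of bidegree $(a,a)$ vanishing at these points, up to a scalar. Cramer's rule now bounds the height of its vector of coefficients in terms of $a$ and $c_0$. The claim follows from Northcott's theorem.\\
\\
\noindent{\bf Step 2.} Consider the components of the curves $(\f\times\f)^{-1}(C)$, for $\f\in\Phi$ and $C\in\mathcal C$, that do not belong to $\mathcal C$. There are finitely many of them. Each is a component of some $\Delta_F$, and so has finitely many points of degree at most $D$. Choose $c_1\geq c_0$ bounding the heights of the coordinates of all these points. Let $\mathcal Z$ consist of the curves in $\mathcal C$ and the finitely many points of degree at most $D$ whose coordinates have height at most $c_1$.

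Let $F=\f_1\circ\cdots\circ\f_N$, and let $P\in\Delta_F$ have degree at most $D$. Choose a component $C_N$ of $\Delta_F$ through $P$. If $C_N\in\mathcal C$, take $Z=C_N$. Otherwise, put $C_{l-1}=(\f_l\times\f_l)(C_l)$. Then $C_0$ is the diagonal, which lies in $\mathcal C$. Let $l$ be the least index with $C_l\notin\mathcal C$. By the choice of $c_1$, the image of $P$ in $C_l$ has coordinates of height at most $c_1$. The same is true of $P$ by \eqref{eq:height}, so we may take $Z=\{P\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
The pair $(x,y)$ has degree at most $D^2$. Apply Proposition \ref{prop:strong} with $D^2$ in place of $D$. For each $Z\in\mathcal Z$ that lies in some $\Delta_F$, choose one such word $F$. Let $s_0$ be the largest length of the chosen words.
\end{proof}

\section{The Preimages Question for several maps}\label{sec:PIQ}

This section is devoted to Theorem \ref{thm:main}, and we keep its notation. Given a point $x$ that some word sends into $Y$, we look for a point $y\in Y$ of bounded degree that some word identifies with $x$. Cancellation then provides a short word that does the same.

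\subsection{Two preliminary lemmas}

\begin{lem}\label{lem:tuple}
For each $D\geq1$ there is an integer $s$ with the following property. Suppose that $x,y\in X(\Kbar)$ have degree at most $D$, that $x_0=y_0$, and that $G(x)=G(y)$ for some word $G$. Then $G'(x)=G'(y)$ for some word $G'$ of length at most $s$.
\end{lem}

\begin{proof}
Let $\Phi=\{\f_{ij}\}$, and let $\mathcal Z$ be given by Proposition \ref{prop:strong} for $\Phi$ and $D^2$. Up to a permutation of the target factors, a word $G$ acts on $(\P^1)^n$ as $F_1\times\cdots\times F_n$, where the $F_l$ are words in $\Phi$. Say that $G$ \emph{collapses} $(Z_1,\dots,Z_n)\in\mathcal Z^n$ if $Z_l\subset\Delta_{F_l}$ for all $l$. For each tuple that is collapsed by some word, choose one such word, and let $s$ be the largest length that occurs.

If $G(x)=G(y)$, then by Proposition \ref{prop:strong} the word $G$ collapses a tuple with $(x_l,y_l)\in Z_l$ for all $l$. The word chosen for this tuple identifies $x$ and $y$.
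\end{proof}

For the factor $X_0$ we use the \'etale case of Question \ref{PIQ}.

\begin{fact}[{\cite[Theorem 1.2]{bms}, \cite{ms}}]\label{fact:etale}
Question \ref{PIQ} has an affirmative answer for every $D$ when $f$ is \'etale.
\end{fact}

\begin{lem}\label{lem:etale}
Let $W\subset X_0$ be an irreducible $u$-periodic subvariety, and let $D\geq1$.
\begin{enumerate}
\item For all large $s$ the following holds: if $x_0$ has degree at most $D$ and $u^k(x_0)\in u^k(W)$ for some $k$, then $u^s(x_0)\in u^s(W)$.
\item For all $k\geq0$ we have $u^k(\Sing W)\subset\Sing u^k(W)$, and $W\to u^k(W)$ is \'etale over the smooth locus of $u^k(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be the period of $W$. In (1) we have $u^{pk}(x_0)\in W$, so it suffices to apply Fact \ref{fact:etale} to $u^p$ and $W$, over a field of definition of $W$.

For (2), the map $W\to u^k(W)$ is injective on Zariski tangent spaces, and the two varieties have the same dimension. So a point with smooth image is smooth, and the tangent map at such a point is an isomorphism.
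\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a closed subset of $X$ \emph{invariant} if every $f_i$ maps it into itself. We prove the first assertion for all invariant closed subsets $Y$ over $\Kbar$, by induction on $m=\dim Y$. It is trivial when $Y$ is empty. Note that all words are finite morphisms.\\
\\
\noindent{\bf Step 1.} For $I\subset\{1,\dots,n\}$, let $\pi_I\colon X\to X_0\times(\P^1)^I$ be the projection. A \emph{base} is an $m$-dimensional variety
\[
B=W\times(\P^1)^I,
\]
where $W\subset X_0$ is irreducible and $u$-periodic. Let $Y_B$ be the union of the components $V$ of $Y$ with $\pi_I(V)=B$. These components have dimension $m$.

For a word $G$ there are a subset $I'$ and a finite morphism $G_I$ with $\pi_{I'}\circ G=G_I\circ\pi_I$. The image $GB:=G_I(B)$ is again a base, and $G(Y_B)\subset Y_{GB}$. Fix a finite set $\mathcal B$ of bases that is permuted by every word and contains every $B$ with $Y_B\neq\emptyset$. This is possible because $Y$ has finitely many components and the varieties $W$ are periodic.

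Let $Y'=\bigcup_{B\in\mathcal B}Y_B$. If $V$ is an $m$-dimensional component of $Y$, then for large $k$ the component $f_1^k(V)$ is $f_1$-periodic. Its image $W$ in $X_0$ is then $u$-periodic. Choosing a transcendence basis of its function field over that of $W$ among the coordinates $x_1,\dots,x_n$, we see that $f_1^k(V)\subset Y'$.

Let $Y''$ be the union of the components of $Y$ that no word maps into $Y'$. Then $Y''$ is invariant, and we have just shown that $\dim Y''<m$. A point that some word sends into $Y$ is sent by some word into $Y'$ or into $Y''$. The induction hypothesis handles $Y''$. So it remains to treat points $x$ of degree at most $D$ with $G(x)\in Y_{GB}$ for some word $G$ and some $B=W\times(\P^1)^I\in\mathcal B$.

Choose $s_1$ as in Lemma \ref{lem:etale} (1) for all $W$ occurring in $\mathcal B$. If $G$ has length at most $s_1$, there is nothing to prove. Otherwise, write $G=G_2\circ G_1$ with $G_1$ of length $s_1$, and replace $(x,G,B)$ by $(G_1(x),G_2,G_1B)$. At the cost of adding $s_1$ to the final bound, we may therefore assume that
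\begin{equation}\label{eq:assume}
\pi_I(x)\in B\qquad\text{and}\qquad G(x)\in Y_{GB}.
\end{equation}
\\
\noindent{\bf Step 2.} We set aside a smaller invariant set. Let $E_B$ be the set of points of $Y_B$ that lie over $\Sing W$ or are not isolated in their fiber of $\pi_I\colon Y_B\to B$. This set is closed, and it has dimension less than $m$ because each component of $Y_B$ is generically finite over $B$. Lemma \ref{lem:etale} (2) and the finiteness of $f_i$ give $f_i(E_B)\subset E_{f_iB}$.

Thus $E=\bigcup_{B\in\mathcal B}E_B$ is an invariant subset of $Y$ to which the induction hypothesis applies. We may assume from now on that no word sends $x$ into $E$.\\
\\
\noindent{\bf Step 3.} We construct $y$. For a word $H$ and a base $B\in\mathcal B$, consider the closed set
\[
R(B,H)=\{(\pi_I(y),H(y))\mid y\in Y_B\}\subset B\times X.
\]
Each of its components is generically finite and surjective over $B$. Let $\theta(B,H)$ be the number of points in its general fiber over $B$. For any word $G$, we have
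\[
R(B,H\circ G)\subset R':=\{(b,v)\in B\times X\mid(G_I(b),v)\in R(GB,H)\}.
\]
The general fiber of $R'$ over $B$ has $\theta(GB,H)$ points, so $\theta(B,H\circ G)\leq\theta(GB,H)$.

Now fix a word $H$ for which $\sum_{B\in\mathcal B}\theta(B,H)$ is as small as possible. Since $G$ permutes $\mathcal B$, the inequality above is an equality for every $B$ and every $G$. Hence $R(B,H\circ G)$ and $R'$ agree over a dense open subset of $B$.

Let $B^\circ\subset B$ be the preimage of the smooth locus of $GB$. By Lemma \ref{lem:etale} (2), the map $G_I\colon B^\circ\to GB$ is flat. By base change, $R'|_{B^\circ}$ is flat over $R(GB,H)$. So every component of $R'|_{B^\circ}$ dominates $GB$, and therefore dominates $B$. It follows that
\[
R'|_{B^\circ}\subset R(B,H\circ G).
\]

Return to $x$, $G$, and $B$ as in \eqref{eq:assume}. Since $G(x)\notin E$, the point $(\pi_I(x),H(G(x)))$ lies in $R'|_{B^\circ}$. Thus there is $y\in Y_B$ with
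\[
\pi_I(y)=\pi_I(x)\qquad\text{and}\qquad H(G(y))=H(G(x)).
\]
\\
\noindent{\bf Step 4.} If $y$ were in $E$, then $H(G(x))=H(G(y))$ would be in $E$, contrary to our assumption. So $y$ is an isolated point of the fiber of $Y_B\to B$ over $\pi_I(x)$. The number of isolated points in the fibers of the finitely many maps $Y_B\to B$ is bounded. If $K'$ is a number field over which all these maps are defined, the conjugates of $y$ over $K'(x)$ are isolated points of the same fiber. Hence the degree of $y$ is bounded independently of $x$ and $G$.

Since $x_0=y_0$, Lemma \ref{lem:tuple} gives a word $G'$ of bounded length with $G'(x)=G'(y)\in Y$. This proves the first assertion.\\
\\
\noindent{\bf Step 5.} Finally, let $X_0$ be smooth of nonnegative Kodaira dimension, and let $f$ be any surjective endomorphism of $X_0\times(\P^1)^n$. Write $\pr$ for the projection to $X_0$. The lines in each of the $n$ rulings cover $X$ and are numerically equivalent. As $X_0$ is not uniruled, $\pr\circ f$ contracts them. Hence $\pr\circ f=u\circ\pr$ for a surjective endomorphism $u$ of $X_0$, which is \'etale by \cite[Lemma 2.3]{fu}.

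Since $f$ is finite, it induces a family of surjective endomorphisms of $(\P^1)^n$ parametrized by $X_0$. Each of these is a product of rational functions up to a permutation of the factors. The permutation and the degrees are constant in the family. The rational functions of a given degree form an affine variety and $X_0$ is projective, so the family is constant.

Question \ref{PIQ} is unchanged if we replace $f$ by an iterate or enlarge $K$. We may thus assume that $f=u\times\f_1\times\cdots\times\f_n$. Absorbing the factors with $\deg\f_j=1$ into $X_0$, we conclude by the first assertion with $r=1$.
\end{proof}

\section{Counter-examples}\label{sec:counter}

\subsection{Maps of degree one}

The hypothesis on degrees in Theorems \ref{thm:main} and \ref{thm:cancel} cannot be dropped. Let $\f_1(x)=x(x-1)$ and $\f_2(x)=2x$. The word $\f_1\circ\f_2^k$ identifies $x$ and $y$ whenever $x+y=2^{-k}$. The rational points on these lines are Zariski dense in $\P^1\times\P^1$, so they do not lie in finitely many curves $\Delta_G$.

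\subsection{Two maps on the projective plane}

Our last example is built from a pair of commuting Latt\`es maps, following the construction that Matsuzawa and Sano \cite[\S4]{ms} used for subvarieties that are not invariant.

\begin{prop}\label{prop:P2}
Let $K=\Q(i)$. There are morphisms $f_1,f_2\colon\P^2_K\to\P^2_K$ of degrees $2$ and $5$ with the following property: for every $s$, there are two points of $\P^2(K)$ that are identified by some word in $f_1,f_2$ but by no word of length at most $s$.
\end{prop}

\begin{proof}
Let $\mathcal E$ be the elliptic curve $y^2=x^3+x$, and identify $\mathcal E/\{\pm1\}$ with $\P^1$ by means of $1/x$. The endomorphisms $2+i$ and $2-i$ induce commuting maps $\f,\psi\in K(t)$ of degree $5$, both fixing $0$. For $k\geq0$, let
\[
Z_k=\{(\psi^k(t),\f^k(t))\mid t\in\P^1\}.
\]
This curve has infinitely many $K$-points, and $\f^k(a)=\psi^k(b)$ for all $(a,b)\in Z_k$. Its preimage in $\mathcal E\times\mathcal E$ is the union of the elliptic subgroups of slopes $\pm\bigl((2+i)/(2-i)\bigr)^k$. Since $(2+i)/(2-i)$ is not a root of unity, the curves $Z_k$ are distinct.

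Write $\f=P(x,z)/Q(x,z)$ and $\psi=R(y,z)/S(y,z)$ with forms of degree $5$. We have $P(0,z)=R(0,z)=0$, and we normalize so that $Q(0,z)=S(0,z)=z^5$. For cubic forms $A_1,A_2,A_3$ in $x,y,z$, set
\begin{align*}
f_1&=\bigl((x+y)^2:(x-y)^2:z^2\bigr),\\
f_2&=\bigl(P+xyA_1:R+xyA_2:Q+S-z^5+xyA_3\bigr).
\end{align*}
The three forms defining $f_2$ have no common zero on $xy=0$. Their vanishing at a given point with $xy\neq0$ imposes three independent affine conditions on $(A_1,A_2,A_3)$, and such points vary in a surface. So $f_2$ is a morphism for a general choice of the $A_j$ over $K$, and we fix such a choice.

Let $\iota_1(t)=(t:0:1)$ and $\iota_2(t)=(0:t:1)$. Then
\[
f_2\circ\iota_1=\iota_1\circ\f,\qquad f_2\circ\iota_2=\iota_2\circ\psi,\qquad f_1\circ\iota_1=f_1\circ\iota_2.
\]
Hence $f_1\circ f_2^k$ identifies $\iota_1(a)$ and $\iota_2(b)$ for every $(a,b)\in Z_k$.

On the other hand, every word $G$ is finite, so $\{(a,b)\mid G(\iota_1(a))=G(\iota_2(b))\}$ is a proper closed subset of $\P^1\times\P^1$. The union of these sets over the words of length at most $s$ contains only finitely many of the curves $Z_k$. Any other $Z_k$ has a $K$-point $(a,b)$ outside this union, and $\iota_1(a),\iota_2(b)$ are the required points.
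\end{proof}

\end{document}
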